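\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathscr{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ran}{X\times A^n_K(I)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{On the generalized $p$-adic Fuchs theorem over an arbitrary base}
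\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the generalized $p$-adic Fuchs theorem for relative $\nabla$-modules satisfying the Robba condition on polyannuli over any connected rigid space. The base may be singular or non-reduced, and no connection along it is needed. When the exponent has non-Liouville differences, we also obtain a normal form. Secondly, we treat bases given by Banach algebras. On a connected base with finite Shilov boundary the exponent is constant, as conjectured by Kedlaya, and on any connected base it is either constant or takes uncountably many values. Whenever it is constant on a connected base, the Fuchs theorem holds, provided that the algebra is uniform up to a nilpotent ideal. Thirdly, we prove a generization theorem with no non-Liouville hypothesis. In the appendix, we show by examples that our hypotheses on the base cannot be dropped.
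\end{abstract}
\end{frontmatter}

\section*{Introduction}

Let $K$ be a complete nonarchimedean field of characteristic $0$ and residue characteristic $p>0$. A $\nabla$-module satisfying the Robba condition on an open annulus over $K$ has an exponent, introduced by Christol and Mebkhout \cite{CM} and constructed in another way by Dwork \cite{Dw}. If the exponent has non-Liouville differences, the $p$-adic Fuchs theorem splits the module according to the classes of the exponent modulo $\ZZ$. Gachet \cite{Ga} extended this to polyannuli. The generalized $p$-adic Fuchs theorem asks only for a Liouville partition of the exponent. It is due to Kedlaya and Shiho \cite{Ke2,KS} on annuli and to Wang \cite{W1} on polyannuli.

Over a relative polyannulus $\ran$, the known decomposition theorems need more hypotheses. Shiho's generization proposition (\cite{Sh} Proposition 2.4) treats absolute logarithmic connections over a smooth affinoid base with one Shilov point. The main theorem of Wang (\cite{W2} Theorem 4.18) allows any connected smooth base. It still requires a logarithmic connection along $X$ and an exponent with non-Liouville differences. For Liouville partitions, \cite{W2} Section 5 covers modules over smooth dagger curves whose fibers are semi-constant, and modules over a disc which are constant on the base. Christol and Mebkhout have announced a relative theory \cite{CM22}. As reported in \cite{W2} Remark 4.19, the announced Fuchs theorem concerns free modules, $n=1$, and a base with one Shilov point.

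The exponent itself is constant over a connected rigid space (\cite{W2} Theorem 2.25). Kedlaya \cite{Ke4} works over general affinoid adic spaces, where it can vary if the base is disconnected. He conjectures its constancy for a connected base with finite Shilov boundary (\cite{Ke4} Conjecture 2.3.3).

Our main result (Theorem \ref{main}) removes all these restrictions from the decomposition theorem. Let $X$ be any connected rigid space, $I$ an open polysegment, and $P$ a $\nabla$-module over $\ran$ relative to $X$ satisfying the Robba condition. Let $A$ be an exponent of one fiber. We prove that every Liouville partition of $A$ comes from a unique decomposition of $P$. If $A$ has non-Liouville differences, we prove that $P$ is the pullback of a vector bundle on $X$, with connection $d+\sum N_i\,dt_i/t_i$ for commuting endomorphisms $N_i$ of that bundle. The decomposition respects any logarithmic connection along $X$, so this contains the main theorem of \cite{W2}.

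We also determine what happens when $X$ is the connected spectrum of a Banach algebra $R$. The exponent is constant if the Shilov boundary is finite, and in general it is constant or takes uncountably many values (Theorem \ref{constancy}). The second case does occur. If the exponent is constant and $R$ is uniform modulo a closed nilpotent ideal, both forms of the Fuchs theorem hold (Theorems \ref{decomposition} and \ref{normal form}). This includes perfectoid bases. They can fail if $R$ is an arbitrary Banach algebra, even when $X$ is a point, and they can fail if $R$ is uniform but $X$ is disconnected.

The method is to evaluate locally constant functions on $\ZZ_p^n$ at the operators $\theta_i=\nabla(t_i\partial_{t_i})$. The resulting projectors are Dwork's averages over roots of unity, and the effective bounds of Dwork and Robba \cite{DR} control them uniformly on $X$. We show that they are very small on cosets far from the exponent. This estimate is stable under extensions, which handles nilpotents, and it gives the decomposition as a limit of functions of $\theta$. Our construction of exponents follows Dwork (see also \cite{Ke1} Chapter 13). Approximate projectors appear in \cite{KS,W1}, and limits of polynomials in $\theta$ are used to descend from a generic fiber in \cite{Ke3,Sh}. We do not use the Fuchs theorem over a field.

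The paper is organized as follows. Section 1 sets up the functional calculus. Section 2 studies exponents and their variation. Section 3 proves the decomposition and the normal form. Section 4 shows that, over a reduced affinoid base, a normal form can be detected on the Shilov boundary even when the exponent has Liouville differences. The appendix contains the counterexamples.

\subsection*{Notations}
\begin{enumerate}
\item We normalize $|p|=p^{-1}$. A Banach algebra is a nonzero commutative $K$-algebra, complete for a submultiplicative ultrametric norm. Its Berkovich spectrum is $\Sp(R)$, and $\HH(x)$ is the complete residue field at $x$.
\item A polysegment is a product of intervals in $\RR_{>0}^n$. A \emph{box} is a compact polysegment with nonempty interior. For boxes, $J'\Subset J$ means that $J'$ lies in the interior of $J$. The letter $I$ denotes an open polysegment.
\item For $j\in\ZZ^n$, $|j|_\infty$ is the largest of the usual absolute values of its coordinates. We use multi-index notation for $t^j$, $\rho^j$, $\zeta^a$ and $\binom{T}{\alpha}$.
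\end{enumerate}

\section{Preliminaries}

In this section we fix the terminology and construct the projectors used in the rest of the paper.

\subsection{Banach algebras and relative $\nabla$-modules}

\begin{defn}
Let $R$ be a Banach algebra and $X=\Sp(R)$. We call $R$ \emph{uniform} if its norm is equivalent to $|f|_{\mathrm{sp}}=\max_{x\in X}|f(x)|$, and we then always use the latter norm. We call $R$ \emph{nil-uniform} if $R/\fn$ is uniform for some closed nilpotent ideal $\fn$. We say that $X$ has \emph{finite Shilov boundary} if there is a finite set $S\subset X$ on which every $|f|$ attains its maximum.
\end{defn}

Affinoid algebras are nil-uniform and have finite Shilov boundary, and the reduced ones are uniform (\cite{Ber} Proposition 2.1.4, Corollary 2.4.5). For any $R$, the separated completion for $|\cdot|_{\mathrm{sp}}$ is uniform and has the same spectrum and residue fields.

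For a Banach space $M$ and a compact polysegment $J$, let $M_J$ be the space of series $m=\sum_{j\in\ZZ^n}m_jt^j$ with $|m_j|\rho^j\to0$ for all $\rho\in J$. Put $|m|_\rho=\max_j|m_j|\rho^j$ and $|m|_J=\max_{\rho\in J}|m|_\rho$. By the open mapping theorem, $M\mapsto M_J$ preserves short exact sequences.

\begin{defn}
A \emph{$\nabla$-module over $R_J$} is a finite projective $R_J$-module $P$ with commuting $R$-linear operators $\theta_1,\dots,\theta_n$ such that $\theta_i(fv)=t_i\partial_{t_i}(f)v+f\theta_i(v)$. Its fiber at $x\in X$ is $P_x=P\otimes_{R_J}\HH(x)_J$. It satisfies the \emph{Robba condition} if every fiber has intrinsic radius of convergence $1$ at every $\rho\in J$. A \emph{$\nabla$-module over $\ran$ relative to $X$} is a family of $\nabla$-modules $P_J$ over $R_J$, for the boxes $J\subset I$, compatible with base extension.
\end{defn}

For affinoid $R$ these are the notions of \cite{W2}, and over a rigid space they are defined on affinoid subdomains. The rank of $P_x$ is locally constant on $X$, and we assume that it is a constant $r\geq1$.

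We realize $P$ as a direct summand of some $R_J^b$. The maximum over the coordinates then defines $|v|_J$, and also $|v|_{x,\rho}$ and $|v|_{x,J}$, the norms of the image of $v$ in $P_x$. The same applies over smaller boxes and to $\bigwedge^rP\subset\bigwedge^rR_J^b$. Another realization changes these norms by bounded factors. The $\theta_i$ are bounded, $x\mapsto|v|_{x,\rho}$ is continuous, and $|v_1\wedge\dots\wedge v_r|_{x,\rho}\leq\prod|v_i|_{x,\rho}$. If $R$ is uniform, then $|v|_J=\max_{x\in X}|v|_{x,J}$, and $X$ may be replaced here by a finite boundary $S$.

\subsection{Abstract exponents}

For $a\in\ZZ_p^n$, and tuples $A,B\in(\ZZ_p^n)^r$ which we also regard as multisets, put
\begin{gather*}
\la a\ra_h=\min\{|j|_\infty: j\in\ZZ^n,\ j\equiv a \bmod p^h\},\\
\dist_h(a,A)=\min_i\la a-A_i\ra_h,\qquad d_h(A,B)=\min_{\sigma\in S_r}\max_i\la A_{\sigma(i)}-B_i\ra_h .
\end{gather*}
These quantities are nondecreasing in $h$ and satisfy the triangle inequality. The tuples $A$ and $B$ are \emph{weakly equivalent} if $d_h(A,B)=O(h)$. A number $a\in\ZZ_p\setminus\ZZ$ is \emph{non-Liouville} if $\la a\ra_h/h\to\infty$. Integers also count as non-Liouville, and they are the only numbers with $\la a\ra_h=O(h)$.

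\begin{defn}
For a partition $A=\cA_1\cup\dots\cup\cA_k$ into nonempty multisets, put
\[
D_h=\min\{\la a-a'\ra_h: a\in\cA_i,\ a'\in\cA_j,\ i\neq j\}.
\]
We call the partition \emph{separated} if $D_h/h\to\infty$.
\end{defn}

In a Liouville partition (\cite{W2} Definition 1.10), elements of different parts differ in some coordinate by a non-Liouville number which is not an integer. So Liouville partitions are separated, and this is the only property of them that we use. Likewise, if $A$ has non-Liouville differences, its partition into classes modulo $\ZZ^n$ is separated.

\subsection{Tempered operators}

For $l\geq0$, let $\cC_l$ be the space of functions $f=\sum_{\alpha\in\ZZ_{\geq0}^n}c_\alpha\binom T\alpha$ from $\ZZ_p^n$ to $\QQ_p$ with $|c_\alpha|(1+|\alpha|_\infty)^l\to0$. Put $\|f\|_l=\max|c_\alpha|(1+|\alpha|_\infty)^l$. The product $\binom T\alpha\binom T\beta$ is an integral combination of the $\binom T\gamma$ with $\gamma\leq\alpha+\beta$. Hence $\cC_l$ is a Banach algebra over $\QQ_p$. Polynomials are dense in it, and translations by $\ZZ_p^n$ are isometries.

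\begin{lem}\label{mahler}
Let $f:\ZZ_p^n\to\ZZ_p$ be a polynomial of degree at most $q$ on each coset of $p^h\ZZ_p^n$. Then $f\in\cC_l$ and $\|f\|_l\leq Cp^{lh}$, where $C$ depends only on $p$, $q$ and $l$.
\end{lem}
\begin{proof}
Let $\tau_i$ be the shift by the $i$-th basis vector. The module $\Lambda$ of such functions is stable under $\tau_i$ and is killed by $(\tau_i^{p^h}-1)^{q+1}$. This operator is congruent to $(\tau_i-1)^{(q+1)p^h}$ modulo $p$, so the latter maps $\Lambda$ into $p\Lambda$. Thus $c_\alpha=((\tau-1)^\alpha f)(0)$ satisfies $|c_\alpha|\leq p^{-s}$, where $s=\lfloor|\alpha|_\infty/((q+1)p^h)\rfloor$. Since $1+|\alpha|_\infty\leq(s+1)(q+1)p^h$, the assertion follows.
\end{proof}

\begin{defn}
A Banach space $M$ with commuting bounded operators $\theta_1,\dots,\theta_n$ is \emph{tempered} of order $l$ if $\|\binom\theta\alpha\|=O((1+|\alpha|_\infty)^l)$. Then $f\mapsto f(\theta)$ extends from polynomials to a bounded homomorphism from $\cC_l$ to the bounded operators on $M$. We write $e_{a,h}$ for the image of the characteristic function of $a+p^h\ZZ_p^n$.
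\end{defn}

For fixed $h$, the $e_{a,h}$ with $a\in\ZZ_p^n/p^h\ZZ_p^n$ are orthogonal idempotents with sum $1$. By Lemma \ref{mahler}, $\|e_{a,h}\|=O(p^{lh})$ uniformly in $a$. A bounded linear map commuting with $\theta$ commutes with every $f(\theta)$. On a tempered $\nabla$-module, $f(\theta)$ is $R$-linear and
\begin{equation}\label{shift}
f(\theta)\,t^j=t^jf(\theta+j)\qquad(j\in\ZZ^n).
\end{equation}

\begin{lem}\label{tempered extension}
Let $0\to M'\to M\to M''\to0$ be an exact sequence of Banach spaces compatible with $\theta$. If $M'$ and $M''$ are tempered, so is $M$.
\end{lem}
\begin{proof}
It suffices to treat one operator. The sequence splits over $\QQ_p$, because every $\QQ_p$-Banach space is isomorphic to a space $c_0(S)$ (\cite{Sch} Section 10). Write $\theta=\left(\begin{smallmatrix}\theta'&\beta\\0&\theta''\end{smallmatrix}\right)$. For $k\geq1$, Vandermonde's identity gives
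\[
\frac{\binom Yk-\binom Tk}{Y-T}=\sum_{s=1}^k\frac1s\binom{Y-T-1}{s-1}\binom T{k-s}.
\]
This polynomial has degree less than $k$ and is bounded by $k$ on $\ZZ_p^2$. So it equals $\sum_{i+j<k}c_{ij}\binom Yi\binom Tj$ with $|c_{ij}|\leq k$. The upper right block of $\binom\theta k$ is $\sum c_{ij}\binom{\theta'}i\beta\binom{\theta''}j$, which has polynomial growth in $k$.
\end{proof}

We use the effective bounds of Dwork and Robba in the following form.

\begin{thm}[\cite{DR} Theorem 3.1; see also \cite{DGS} Chapter IV]\label{DR}
Let $L$ be a complete extension of $\QQ_p$, and let $F$ be the completion of $L(t)$ for the $\rho$-Gauss norm. Let $(V,D)$ be a differential module over $(F,d/dt)$ of intrinsic radius $1$, with basis $v,Dv,\dots,D^{m-1}v$. If $D^kv/k!=\sum_{j<m}g_{kj}D^jv$ and $k\geq1$, then $|g_{kj}|\leq k^{m-1}\rho^{j-k}$.
\end{thm}

\begin{prop}\label{tempered}
If $R$ is uniform, every $\nabla$-module $P$ over $R_J$ satisfying the Robba condition is tempered.
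\end{prop}
\begin{proof}
Fix $x$, $\rho$ and $i$. The completion of $\HH(x)(t_1,\dots,t_n)$ for the $\rho$-Gauss norm is a field $F$ as in Theorem \ref{DR} for the variable $t_i$. Apply that theorem to the submodule of $P_x\otimes F$ generated by $v\in P$ under $D=t_i^{-1}\theta_i$. Since $t_i^kD^k=\theta_i(\theta_i-1)\cdots(\theta_i-k+1)$, we obtain
\[
\Big|\binom{\theta_i}kv\Big|_{x,\rho}\leq k^{r-1}\max_{0\leq j<r}|\theta_i^jv|_{x,\rho}\qquad(k\geq1).
\]
Now take the maximum over $x$ and $\rho$.
\end{proof}

\section{$p$-adic exponents over a Banach base}

In this section $J$ is a box, and $\rho_0$ is its center in logarithmic coordinates. We first estimate the projectors $e_{a,h}$ on one fiber, with explicit constants. Then we study how the exponent varies.

\subsection{Frames}

Let $L/K$ be a complete extension, and let $P$ be a $\nabla$-module of rank $r$ over $L_J$ satisfying the Robba condition. After extending $L$, a tuple $\zeta$ of $p^h$-th roots of unity acts on $P$ by
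\[
\zeta^*=\sum_\alpha(\zeta-1)^\alpha\binom\theta\alpha=\sum_{a\bmod p^h}\zeta^ae_{a,h}.
\]
By \eqref{shift}, this action is semilinear for $t\mapsto\zeta t$. We have $e_{a,h}w=w$ if and only if $\zeta^*w=\zeta^aw$ for all such $\zeta$.

\begin{defn}
A \emph{frame} of level $h$ and type $A\in(\ZZ_p^n)^r$ is a tuple $(w_1,\dots,w_r)$ in $P$ with $e_{A_i,h}w_i=w_i$ and $\Delta:=w_1\wedge\dots\wedge w_r\neq0$. With $W=\prod|w_i|_J$, its \emph{defect} is $\max_{\rho\in J}\log_p(W/|\Delta|_\rho)$. We call $A$ an \emph{exponent} of $P$ if there are frames of type $A$ of all levels $h\geq1$ with defect $O(h)$.
\end{defn}

For free $P$ this is Dwork's definition (\cite{W2} Definition 1.18), as one sees by multiplying the $w_i$ by powers of $p$. Exponents are preserved by extending $L$ and by shrinking $J$. The union of exponents of two modules is an exponent of their direct sum. Since $\log|\Delta|_\rho$ is convex in $\log\rho$ and is at most $\log W$, reflection in $\rho_0$ shows that
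\begin{equation}\label{center}
\text{the defect is at most }\ 2\log_p(W/|\Delta|_{\rho_0}).
\end{equation}

\begin{lem}\label{key}
Let $J'\Subset J$. There is $\delta>0$, depending only on $J$ and $J'$, with the following properties. Let $w$ be a frame of level $h$, type $A$ and defect at most $\mu$.
\begin{enumerate}
\item If $u\in e_{a,h}P$, then $|u|_{J'}\leq p^{2\mu-\delta\dist_h(a,A)}|u|_J$.
\item If there is also a frame of level $h$, type $B$ and defect at most $\mu$, then $d_h(A,B)\leq(2r+1)\mu/\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $L$ contains the $p^h$-th roots of unity. Choose $\delta$ such that multiplying the coordinates of a point of $J'$ by numbers in $[p^{-\delta},p^\delta]$ gives a point of $J$. Fix $\rho\in J'$. For a nonzero series $g=\sum g_jt^j$ with scalar or vector coefficients, let $\deg g$ be the lexicographically largest $j$ with $|g_j|\rho^j=|g|_\rho$. The degree of a scalar series times a vector series is the sum of the degrees, and
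\begin{equation}\label{degree}
|g|_\rho\leq p^{-\delta|\deg g|_\infty}|g|_J .
\end{equation}
Write $u=\sum f_iw_i$ with $f_i$ in the fraction field of $L_J$.

\begin{claim}
$|f_i|_\rho|w_i|_J\leq p^{2\mu-\delta\la a-A_i\ra_h}|u|_J$.
\end{claim}

To prove this, assume $f_i\neq0$. Applying $\zeta^*$ gives $f_i(\zeta t)=\zeta^{a-A_i}f_i(t)$. After multiplying numerator and denominator by the conjugates of the denominator, we can write $f_i=\phi/\psi$ with $\phi,\psi\in L_J$ and $\psi$ invariant under all $\zeta$. The monomials of $\psi$ then have degree $\equiv0$, and those of $\phi$ have degree $\equiv a-A_i$, modulo $p^h$.

The series $g=f_i\Delta$ is obtained from $\Delta$ by replacing $w_i$ with $u$. So $|g|_J\leq W|u|_J/|w_i|_J$. From $\psi g=\phi\Delta$ we get $\deg g-\deg\Delta\equiv a-A_i\bmod p^h$. As $|\Delta|_\rho\geq p^{-\mu}W$ and $|\Delta|_J\leq W$, inequality \eqref{degree} gives $\delta|\deg\Delta|_\infty\leq\mu$. Hence $\delta|\deg g|_\infty\geq\delta\la a-A_i\ra_h-\mu$. Applying \eqref{degree} to $g$ and dividing by $|\Delta|_\rho$ proves the claim.

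Assertion 1 follows at once. For assertion 2, write the second frame as $w'_j=\sum_if_{ij}w_i$, with associated $\Delta'$ and $W'$. Then $\Delta'=\det(f_{ij})\Delta$. So for some permutation $\sigma$,
\[
p^{-\mu}W'\leq|\Delta'|_\rho\leq W\prod_j|f_{\sigma(j)j}|_\rho\leq p^{2r\mu-\delta\sum_j\la B_j-A_{\sigma(j)}\ra_h}\,W'.\qedhere
\]
\end{proof}

The next proposition is Dwork's construction of exponents, carried out on all fibers at once.

\begin{prop}\label{family}
Let $R$ be uniform, and let $P$ be a $\nabla$-module of rank $r$ over $R_J$ satisfying the Robba condition, with generators $v_1,\dots,v_b$. There are an integer $c\geq1$ and a closed set $E\subset X\times(\ZZ_p^n)^r$ which surjects onto $X$, such that for all $(x,A)\in E$ and $h\geq1$:
\begin{enumerate}
\item $P_x$ has a frame of level $h$, type $A$ and defect at most $ch$;
\item $d_h(A,B)\leq ch$ whenever $(x,B)\in E$;
\item $\max_i|e_{a,h}v_i|_{x,\rho_0}\geq p^{-ch}$ for every entry $a$ of $A$.
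\end{enumerate}
\end{prop}
\begin{proof}
By compactness there is $\epsilon>0$ such that each $x$ has indices $i_1,\dots,i_r$ with $|v_{i_1}\wedge\dots\wedge v_{i_r}|_{x,\rho_0}\geq\epsilon$. Let $E$ be the set of $(x,A)$ for which some choice of indices satisfies
\[
|e_{A_1,h}v_{i_1}\wedge\dots\wedge e_{A_r,h}v_{i_r}|_{x,\rho_0}\geq\epsilon\qquad\text{for all }h\geq0 .
\]
This is a finite union of closed sets. The wedge product at level $h$ is the sum of those at level $h+1$ over the lifts of $A$ modulo $p^{h+1}$. One of these is at least as large, so we can choose $A$ digit by digit for each $x$.

By Proposition \ref{tempered}, all $|e_{a,h}v_i|_J$ are at most $Cp^{lh}$ for some $C$ and $l$. This gives property 3, and with \eqref{center} it gives property 1. Property 2 follows from Lemma \ref{key} after enlarging $c$.
\end{proof}

\begin{rmk}\label{one class}
For $R=L$ we recover the known fact that the exponents of $P$ form exactly one weak equivalence class (\cite{W2} Propositions 1.19 and A.3). Indeed, an exponent exists by Proposition \ref{family}, and any two are weakly equivalent by Lemma \ref{key}. Conversely, permuting a frame and multiplying its members by monomials of degree $O(h)$ changes the defect by $O(h)$. In particular, the exponents of a module over an open polyannulus do not depend on the box.
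\end{rmk}

\subsection{Variation of exponents}

Keep the notation of Proposition \ref{family}. For a nonempty closed set $Y\subset X$, let $E(Y)$ be the set of $A$ with $(y,A)\in E$ for some $y\in Y$. Let $T_i(Y)\subset\ZZ_p$ be the set of $i$-th coordinates of entries of elements of $E(Y)$. Let $g_Y(h)$ be the largest $g$ such that, for every $i$, some $g$ consecutive integers lie outside $T_i(Y)+p^h\ZZ_p$.

Fix $m$ with $p^m\geq3r$, and $h_0\geq1$ such that $p^h\geq c(h+2m)$ for all $h\geq h_0$. We say that $Y$ \emph{has a gap at level $h$} if $h\geq h_0$ and $g_Y(h)\geq c(h+m)$.

\begin{lem}\label{gap}
Let $Y\subset X$ be nonempty and closed.
\begin{enumerate}
\item If $Y$ has a gap at level $h$, so does every nonempty closed subset of some open neighborhood of $Y$.
\item Suppose that there are a finite set $\Sigma$ and a constant $C$ with $\dist_h(a,\Sigma)\leq Ch$ for all $h\geq1$ and all entries $a$ of elements of $E(Y)$. Then $Y$ has a gap.
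\item If $Y$ is connected and has a gap at level $h$, then $d_k(A,B)\leq C_hk$ for all $k\geq1$ and $A,B\in E(Y)$, where $C_h$ does not depend on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The pairs $(x,A)\in E$ such that $A$ is not congruent modulo $p^h$ to an element of $E(Y)$ form a compact set. The complement of its projection to $X$ is a neighborhood as in assertion 1. In assertion 2 we have $g_Y(h)\geq p^h/\#\Sigma-2Ch-1$, which suffices. For assertion 3 we first show the following.

\begin{claim}
If $Y$ is connected, $k\geq h\geq1$ and $g_Y(h)\geq ck$, then $d_k(A,B)<p^h$ for all $A,B\in E(Y)$, and $g_Y(k)\geq p^k/r-2p^h$.
\end{claim}

Consider the equivalence relation on $E(Y)$ generated by $d_k(A,B)\leq ck$. It has finitely many classes, and they are compact. By property 2 of $E$, the sets of points of $Y$ carrying the different classes are disjoint. They are closed and cover $Y$, so there is only one class.

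Join $A$ to $B$ by a chain, and follow the $i$-th coordinate of one entry along it. Modulo $p^k$, this coordinate is represented by a walk on $\ZZ$ with steps of length at most $ck$, which stays in $T_i(Y)+p^h\ZZ_p$. Such a walk cannot jump over a block of $ck$ consecutive forbidden integers, and these blocks recur with period $p^h$. So its total displacement is less than $p^h$, and $d_k(A,B)<p^h$. It follows that $T_i(Y)$ is covered modulo $p^k$ by $r$ intervals with fewer than $2p^h$ elements each. This proves the claim.

Now let $Y$ be connected with a gap at level $h$. The claim with $k=h+m$ gives $g_Y(h+m)\geq p^h\geq c(h+2m)$, so $Y$ has a gap at level $h+m$. By induction, $g_Y(h+jm)\geq p^{h+(j-1)m}$ for all $j\geq1$.

Let $k$ be so large that $ck>p^h$ and $p^k\geq p^{2m}ck$. Take the least $j$ with $p^{h+(j-1)m}\geq ck$, and put $h'=h+jm$. Then $j\geq2$ and $p^{h'}<p^{2m}ck\leq p^k$. The claim for $h'$ and $k$ gives $d_k(A,B)<p^{2m}ck$. For the finitely many other $k$, use $d_k\leq p^k$.
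\end{proof}

\begin{thm}\label{constancy}
Let $R$ be any Banach algebra with connected spectrum $X$, and let $P$ be a $\nabla$-module over $R_J$ satisfying the Robba condition. Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ has finite Shilov boundary;
\item[(b)] the exponents of the fibers lie in at most countably many weak equivalence classes.
\end{enumerate}
Then all fibers of $P$ have the same exponents. Moreover, if $R$ is uniform and $E$ is as in Proposition \ref{family}, there is $C$ such that $d_h(A,B)\leq Ch$ for all $A,B\in E(X)$ and $h\geq1$.
\end{thm}
\begin{proof}
Replacing $R$ by its completion for $|\cdot|_{\mathrm{sp}}$, we may assume that it is uniform. By Lemma \ref{gap} and Remark \ref{one class}, it suffices to show that $X$ has a gap.

Assume (a), with finite boundary $S$. Choose one element of $E$ above each $\eta\in S$, and let $\Sigma$ be the set of all entries of the chosen tuples. Let $(x,A)\in E$ and let $a$ be an entry of $A$. By Proposition \ref{family}, and Lemma \ref{key} applied at the points of $S$,
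\[
p^{-ch}\leq\max_i|e_{a,h}v_i|_{x,\rho_0}\leq\max_{i,\,\eta\in S}|e_{a,h}v_i|_{\eta,\rho_0}\leq p^{C'h-\delta\dist_h(a,\Sigma)},
\]
with $C'$ and $\delta$ independent of $x$, $a$ and $h$. So Lemma \ref{gap}(2) applies.

Assume (b), and suppose that $X$ has no gap. Consider the nonempty compact connected subsets of $X$ without a gap. The intersection of a chain of them is again one, by Lemma \ref{gap}(1) and compactness. By Zorn's lemma there is a minimal one, say $Y$.

Let $B^1,B^2,\dots$ represent the classes in (b). The closed sets
\[
Y_{s,C}=\{y\in Y:\text{ some }(y,A)\in E\text{ has }d_h(A,B^s)\leq Ch\text{ for all }h\geq1\},
\]
for positive integers $s$ and $C$, cover $Y$. By Baire's theorem, one of them has nonempty interior $V$ in $Y$. Put $F=Y\setminus V$.

We use two standard facts (\cite{En} Section 6.1). Every component of a proper closed subset of a compact connected Hausdorff space meets the boundary of that subset. Every component of a compact Hausdorff space has a basis of open and closed neighborhoods. By the first fact, every component $Z$ of $F$ meets $\overline V\subset Y_{s,C}$. By minimality, $Z$ has a gap. By the second fact and Lemma \ref{gap}(1), all components in some open and closed neighborhood of $Z$ in $F$ have a gap at the same level. Finitely many such neighborhoods cover $F$, so finitely many levels suffice for all components.

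Lemma \ref{gap}(3) over $F$, and property 2 of $E$ over $V$, now give a constant $C'$ with $d_h(A,B^s)\leq C'h$ for all $A\in E(Y)$ and $h\geq1$. Then $Y$ has a gap by Lemma \ref{gap}(2), a contradiction.
\end{proof}

\begin{rmk}
Over an affinoid adic space $\mathrm{Spa}(R,R^+)$, the fibers in the sense of \cite{Ke4} depend only on the points of $\Sp(R)$, which is a quotient of that space. So case (a) with $n=1$ gives the constancy of exponents conjectured there. Proposition \ref{solenoid} shows that connectedness alone is not enough.
\end{rmk}

\section{The generalized $p$-adic Fuchs theorem}

In Subsections 3.1 to 3.3, $R$ is nil-uniform and $X=\Sp(R)$ is connected. We fix a $\nabla$-module $P$ over $\ran$ relative to $X$ satisfying the Robba condition, and we assume that $A$ is an exponent of every fiber. By Theorem \ref{constancy}, one fiber suffices when the Shilov boundary is finite.

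\subsection{Concentration at the exponent}

\begin{defn}
Let $(M_J)$ be Banach spaces indexed by the boxes $J\subset I$, with bounded restriction maps and compatible commuting bounded operators $\theta_i$. We say that $(M_J)$ is \emph{concentrated at $A$} if every $M_J$ is tempered and, for all $J'\Subset J$, there are $C,\delta>0$ such that
\[
|e_{a,h}v|_{J'}\leq p^{Ch-\delta\dist_h(a,A)}|v|_J\qquad(v\in M_J,\ a\in\ZZ_p^n,\ h\geq1).
\]
\end{defn}

In that case, let $f:\ZZ_p^n\to\ZZ_p$ be constant on the cosets of $p^h\ZZ_p^n$ and vanish wherever $\dist_h(a,A)<d$. Then
\begin{equation}\label{small}
\|f(\theta):M_J\to M_{J'}\|\leq p^{Ch-\delta d}.
\end{equation}

\begin{lem}\label{extension}
Let $0\to M'_J\to M_J\to M''_J\to0$ be compatible exact sequences. If $(M'_J)$ and $(M''_J)$ are concentrated at $A$, so is $(M_J)$.
\end{lem}
\begin{proof}
Each $M_J$ is tempered by Lemma \ref{tempered extension}. Choose $J'\Subset J_1\Subset J$. Let $v\in M_J$ and put $d=\dist_h(a,A)$. Below, $\delta>0$ and the implied constants are independent of $v$, $a$ and $h$.

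The image of $e_{a,h}v$ in $M''_{J_1}$ has norm at most $p^{O(h)-\delta d}|v|_J$. By the open mapping theorem, it lifts to $u\in M_{J_1}$ with a bound of the same form. The difference $z=e_{a,h}v-u$ lies in $M'_{J_1}$, and $|z|_{J_1}\leq p^{O(h)}|v|_J$. Now $e_{a,h}v=e_{a,h}z+e_{a,h}u$. The first term has the required bound on $J'$ because $(M'_J)$ is concentrated. The second has it because $\|e_{a,h}\|\leq p^{O(h)}$ on $M_{J_1}$.
\end{proof}

\begin{prop}\label{concentration}
The family $(P_J)$ is concentrated at $A$.
\end{prop}
\begin{proof}
Suppose first that $R$ is uniform. Then $P_J$ is tempered by Proposition \ref{tempered}. Take $E$ and $c$ as in Proposition \ref{family}. By Theorem \ref{constancy}(b), there is $C$ with $d_h(A,B)\leq Ch$ for all $(x,B)\in E$ and $h\geq1$. Lemma \ref{key} gives
\[
|e_{a,h}v|_{x,J'}\leq p^{2ch+\delta Ch-\delta\dist_h(a,A)}|e_{a,h}v|_{x,J}.
\]
Taking the maximum over $x$ and using $\|e_{a,h}\|\leq p^{O(h)}$ proves this case.

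In general, let $\overline R=R/\fn$ be uniform, let $\overline P$ be the reduction of $P$, and let $\fn_s$ be the closure of $\fn^s$. The closed $\theta$-stable submodules $P_J\otimes_{R_J}(\fn_s)_J$ form a finite filtration of $P_J$. Its graded pieces are $\overline P_J\otimes_{\overline R_J}M_J$, where $M=\fn_s/\fn_{s+1}$ is a Banach $\overline R$-module. By Lemma \ref{extension}, it suffices to treat these pieces.

Let $v_1,\dots,v_b\in\overline P_J$ be the projections of the standard basis of $\overline R_J^b$. An element $u$ of $\overline P_J\otimes M_J$ with coordinates $\sum_jm_{ij}t^j$ is the convergent sum $\sum_{i,j}t^jv_i\otimes m_{ij}$, and $|u|_J=\max|m_{ij}||t^j|_J$. The $\theta_i$ are $\overline R$-linear, so for a polynomial $f$ we have
\[
f(\theta)u=\sum_{i,j}f(\theta)(t^jv_i)\otimes m_{ij}.
\]
Hence, for $J'\subset J$, the norm of $f(\theta):\overline P_J\otimes M_J\to\overline P_{J'}\otimes M_{J'}$ is at most a constant times that of $f(\theta):\overline P_J\to\overline P_{J'}$. Taking $J'=J$ shows that the piece is tempered. The formula then extends by continuity to the $e_{a,h}$, and the required estimate follows from the uniform case.
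\end{proof}

\subsection{Decomposition}

For a partition $A=\cA_1\cup\dots\cup\cA_k$ with $k\geq2$, put
\[
U_{i,h}=\{a\in\ZZ_p^n:\dist_h(a,\cA_i)<D_h/2\},
\]
and let $\chi_{i,h}$ be its characteristic function. For fixed $h$, these sets are pairwise disjoint unions of cosets of $p^h\ZZ_p^n$.

\begin{thm}\label{decomposition}
For every separated partition $A=\cA_1\cup\dots\cup\cA_k$, in particular for every Liouville partition, there is a unique decomposition $P=P_1\oplus\dots\oplus P_k$ of relative $\nabla$-modules such that $\cA_i$ is an exponent of every fiber of $P_i$. If $k\geq2$ and $J'\Subset J$, the projector onto $P_i$ is
\[
\Pi_i=\lim_{h\to\infty}\chi_{i,h}(\theta):P_J\longrightarrow P_{J'},
\]
the limit being taken in operator norm.
\end{thm}
\begin{proof}
Assume $k\geq2$. Call a sequence of numbers \emph{negligible} if it is $O(p^{-Bh})$ for every $B$. Suppose that $\dist_{h+1}(a,\cA_s)<D_h/2-1$ for some $s$. Then $a\in U_{s,h+1}$, and $a+j\in U_{s,h}$ whenever $|j|_\infty\leq1$. So the functions
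\[
\chi_{i,h+1}-\chi_{i,h},\qquad1-\sum_i\chi_{i,h},\qquad\chi_{i,h}(T+j)-\chi_{i,h}(T)\quad(|j|_\infty\leq1)
\]
vanish at $a$. By Proposition \ref{concentration}, \eqref{small} and $D_h/h\to\infty$, the corresponding operators $P_J\to P_{J'}$ have negligible norms.

The first function shows that $\Pi_i$ exists and that $\|\Pi_i-\chi_{i,h}(\theta)\|$ is negligible. The second gives $\sum\Pi_i=1$. The third shows, by \eqref{shift}, that $\Pi_i$ commutes with $t_1^{\pm1},\dots,t_n^{\pm1}$. Being bounded and $R$-linear, $\Pi_i$ is therefore $R_J$-linear, and it induces an endomorphism of $P_{J'}$. These endomorphisms are independent of $J$, compatible with restriction, and commute with $\theta$. Composing through an intermediate box and using $\chi_{i,h}\chi_{s,h}=\delta_{is}\chi_{i,h}$, we see that they are orthogonal idempotents. Put $P_i=\Pi_iP$.

Next we find the exponents. Fix $x$ and $J'\Subset J$. If $P_{i,x}\neq0$, apply Proposition \ref{family} to $P_{i,x}$ over $\HH(x)_{J'}$, using the images of generators $v_s$ of $P_{i,J}$. Let $B_i$ be an exponent so obtained, and let $B_i$ be empty if $P_{i,x}=0$. For $a\notin U_{i,h}$ we have
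\[
e_{a,h}v_s=e_{a,h}(\Pi_i-\chi_{i,h}(\theta))v_s,
\]
whose norm on $J'$ is negligible, uniformly in $a$. By property 3 of Proposition \ref{family}, all entries of $B_i$ therefore lie in $U_{i,h}$ for large $h$. They are then at distance greater than $D_h/2$ from the other parts of $A$. The union of the $B_i$ is an exponent of $P_x$, so it can be matched with $A$ within distance $O(h)$. For large $h$, such a matching must send $B_i$ into $\cA_i$ for every $i$, hence onto it. So $\cA_i$ is weakly equivalent to $B_i$, and is an exponent of $P_{i,x}$.

Finally, let $P=\bigoplus Q_i$ be another such decomposition. By Proposition \ref{concentration}, $Q_i$ is concentrated at $\cA_i$. By \eqref{small}, $1-\chi_{i,h}(\theta)$ tends to $0$ on $Q_i$. Hence $Q_i\subset P_i$ for all $i$, and equality follows.
\end{proof}

\subsection{Normal form}

Let $\Sigma\subset K^n$ be a finite set whose elements are distinct modulo $\ZZ^n$. The next definition and two lemmas apply to any Banach algebra $R$ and any compact polysegment $J$.

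\begin{defn}
A $\nabla$-module over $R_J$ is \emph{$\Sigma$-normal} if it is isomorphic to $V\otimes_RR_J$ with $\theta_i=N_i+t_i\partial_{t_i}$. Here $V=\bigoplus_{\lambda\in\Sigma}V_\lambda$ is a finite projective $R$-module, the $N_i$ are commuting $R$-linear endomorphisms preserving each $V_\lambda$, and $N_i-\lambda_i$ is nilpotent on $V_\lambda$. If $N_i=\lambda_i$ on each $V_\lambda$, the module is \emph{$\Sigma$-semi-constant} (cf.\ \cite{W2} Definition 5.7). The same terms apply over $I$, with $(V,N)$ independent of the box.
\end{defn}

Put $Z=\Sigma+\ZZ^n$. In a Banach space with commuting bounded $K$-linear operators $\theta_i$, an \emph{expansion of order $q$} of $v$ is a convergent sum $v=\sum_{z\in Z}u_z$ with $(\theta_i-z_i)^qu_z=0$ for all $i$ and $z$.

\begin{lem}\label{polynomials}
For $z_0\in Z$ and $q\geq1$, there are polynomials $\phi_s\in K[T_1,\dots,T_n]$ such that $\phi_s(\theta)v\to u_{z_0}$ for every expansion of order $q$ in every such space. In particular, expansions are unique.
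\end{lem}
\begin{proof}
Let $\chi_s$ be the characteristic function of the ball of radius $p^{-s}$ about $z_0$. The closure of $Z$ is compact. By the nonarchimedean Stone--Weierstrass theorem \cite{Kap}, there is a polynomial $\psi$ with $|\psi-\chi_s|\leq p^{-1}$ on $Z$. As $\nu\to\infty$, $\psi^{p^\nu}$ tends to $\chi_s$ uniformly on $Z$. A partial derivative of $\psi^{p^\nu}$ of order $e\geq1$ is $p^\nu$ times an integral combination of products of a power of $\psi$ and at most $e$ derivatives of $\psi$. So it tends to $0$ uniformly on $Z$.

Take $\phi_s=\psi^{p^\nu}$ with $\nu$ so large that $|\phi_s-\chi_s|\leq p^{-s}$ and $|\partial^\alpha\phi_s/\alpha!|\leq p^{-s}$ on $Z$ for $0<|\alpha|_\infty<q$. Taylor's formula gives
\[
\phi_s(\theta)u_z=\sum_{|\alpha|_\infty<q}\frac{\partial^\alpha\phi_s(z)}{\alpha!}(\theta-z)^\alpha u_z .
\]
Therefore $\phi_s(\theta)v-\sum_z\chi_s(z)u_z\to0$. The last sum tends to $u_{z_0}$, because $u_z\to0$.
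\end{proof}

\begin{lem}\label{criterion}
Let $Q$ be a $\nabla$-module over $R_J$. Let $V_\lambda$ be the set of elements killed by a power of each $\theta_i-\lambda_i$, and let $V=\sum_{\lambda\in\Sigma}V_\lambda$. If $V$ generates a dense $R_J$-submodule of $Q$, then $V$ is finite projective over $R$ and $V\otimes_RR_J=Q$. Conversely, if $Q$ is $\Sigma$-normal, the spaces $V_\lambda$ in the definition are the ones just described.
\end{lem}
\begin{proof}
The last assertion and the directness of $\sum V_\lambda$ follow from the uniqueness of expansions. A small perturbation of a finite generating set of $Q$ still generates it. So we can find generators $v_s\in V_{\lambda(s)}$ of $Q$, for $1\leq s\leq b$. They define maps $\varphi:R^b\to V$ and $\varphi_J:R_J^b\to Q$.

For $f=\sum f_jt^j\in R_J^b$ we have $\varphi_J(f)=\sum t^j\varphi(f_j)$, and splitting each $\varphi(f_j)$ into its components gives an expansion. By uniqueness, if $\varphi_J(f)=v\in V$, then $\varphi(f_0)=v$ and $\varphi(f_j)=0$ for $j\neq0$. Choose an $R_J$-linear section $\sigma$ of $\varphi_J$. Then the constant term of $\sigma(v)$ defines an $R$-linear section of $\varphi$. So $V$ is finite projective and $\ker\varphi$ is a direct summand of $R^b$. The case $v=0$ shows that $\ker\varphi_J=\ker\varphi\otimes_RR_J$, whence $Q=V\otimes_RR_J$.
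\end{proof}

Thus a normal form is unique, functorial and compatible with base change. It is also unchanged when $J$ is shrunk, so a module over $I$ is $\Sigma$-normal if it is so over every box. We return to the module $P$ fixed above.

\begin{thm}\label{normal form}
Suppose that the partition of $A$ into classes modulo $\ZZ^n$ is separated, as is the case if $A$ has non-Liouville differences. Let $\Sigma$ be a set of representatives of these classes. Then $P$ is $\Sigma$-normal.
\end{thm}
\begin{proof}
By Theorem \ref{decomposition}, we may assume that $A=(\lambda,\dots,\lambda)$ and $\Sigma=\{\lambda\}$. Replacing $\theta$ by $\theta-\lambda$, we may assume that $\lambda=0$, so that $P$ is concentrated at $0$. Given a box $J'$, choose $J\Supset J'$, and regard all operators as maps $P_J\to P_{J'}$.

Let $|j|_\infty<p^h/2$ and $s\geq h$. If $a\equiv j\bmod p^s$ but $a\not\equiv j\bmod p^{s+1}$, then $\la a\ra_{s+1}\geq p^s/2$. By \eqref{small},
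\[
\|e_{j,s}-e_{j,s+1}\|\leq\epsilon_s:=p^{C(s+1)-\delta p^s/2},\qquad\text{and likewise}\qquad\Big\|1-\sum_{|j|_\infty<p^h/2}e_{j,h}\Big\|\leq\epsilon_h .
\]
So $\pi_j=\lim_se_{j,s}$ exists for each $j\in\ZZ^n$, and for $v\in P_J$ we have in $P_{J'}$
\begin{equation}\label{expansion}
v=\lim_{h\to\infty}\sum_{|j|_\infty<p^h/2}\pi_jv,\qquad\pi_jv=t^j\pi_0(t^{-j}v).
\end{equation}
Let $P_J$ be tempered of order $l$, and take an integer $q>l$. Apply Lemma \ref{mahler} to the function equal to $(T_i/p^h)^q$ on $p^h\ZZ_p^n$ and to $0$ elsewhere. It gives $\|\theta_i^qe_{0,h}\|=O(p^{(l-q)h})$, so $\theta_i^q\pi_0=0$. Thus $\pi_0$ takes values in $V_0\subset P_{J'}$. By \eqref{expansion}, $V_0$ generates a dense submodule of $P_{J'}$, and Lemma \ref{criterion} concludes the proof.
\end{proof}

\subsection{Rigid spaces, logarithmic connections and dagger spaces}

\begin{thm}\label{main}
Let $X$ be a connected rigid space, or a connected Berkovich analytic space, over $K$. Let $P$ be a $\nabla$-module over $\ran$ relative to $X$ satisfying the Robba condition, and let $A$ be an exponent of one fiber.
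\begin{enumerate}
\item For every separated partition $A=\cA_1\cup\dots\cup\cA_k$, in particular for every Liouville partition, there is a unique decomposition $P=P_1\oplus\dots\oplus P_k$ such that $\cA_i$ is an exponent of every fiber of $P_i$. It commutes with base change on $X$.
\item Suppose that $A$ has non-Liouville differences, and let $\Sigma$ represent its classes modulo $\ZZ^n$. Then there is a canonical isomorphism
\[
P\cong\Big(\mathrm{pr}_X^*V,\ d+\sum_iN_i\frac{dt_i}{t_i}\Big),
\]
where $V=\bigoplus_{\lambda\in\Sigma}V_\lambda$ is a vector bundle on $X$, and the $N_i$ are commuting endomorphisms of the $V_\lambda$ with $N_i-\lambda_i$ nilpotent on $V_\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{constancy}(a), the exponents are constant on each connected affinoid domain of $X$, hence on $X$. Affinoid algebras are nil-uniform, so Theorems \ref{decomposition} and \ref{normal form} apply on each such domain. Exponents are preserved by field extensions, so uniqueness shows that the decompositions commute with base change. The normal forms do so by Lemma \ref{criterion}. Hence both glue.
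\end{proof}

\begin{cor}
In Theorem \ref{main}, suppose that $X$ is smooth and that $P$ is a log-$\nabla$-module with respect to functions $x_1,\dots,x_l$ on $X$ whose zero loci are smooth and meet transversally. Then the $P_i$ in assertion 1 are sub-log-$\nabla$-modules. In assertion 2, the $V_\lambda$ are log-$\nabla$-modules on $X$ and the $N_i$ are horizontal.
\end{cor}
\begin{proof}
Locally on $X$, the remaining part of the connection is given by the operators $\nabla(\partial)$ for logarithmic derivations $\partial$ of $X$. They are bounded on each $P_J$ and commute with $\theta$. So they commute with $\chi_{i,h}(\theta)$ and $\Pi_i$, and they preserve the spaces $V_\lambda$ of Lemma \ref{criterion}.
\end{proof}

\begin{rmk}
Theorem \ref{main} also holds over connected dagger spaces in the setting of \cite{W2} Definition 2.19. There, a module satisfying the Robba condition comes locally from one over a fringe space and a larger polysegment. We discard the components of the fringe space which miss the original affinoid, and apply Theorem \ref{main}. Two resulting decompositions, or normal forms, agree on a common smaller presentation by uniqueness, so they glue. Thus the hypotheses of semi-constancy on fibers and of constancy on the base in \cite{W2} Corollaries 5.15 and 5.20 are unnecessary, as is the restriction to smooth curves.
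\end{rmk}

\section{Generization without non-Liouville conditions}

For exponents with Liouville differences, the Fuchs theorem can fail already over a field. We show that the existence of a normal form over $X$ can nevertheless be read off at the Shilov boundary. In this section $R$ is uniform and $X=\Sp(R)$ has a finite boundary $S$. For example, $X$ may be any reduced affinoid space.

\begin{thm}\label{generization}
Let $J$ be a compact polysegment, and let $\Sigma\subset K^n$ be a finite set whose elements are distinct modulo $\ZZ^n$. Let $P$ be a $\nabla$-module over $R_J$. If $P_\eta$ is $\Sigma$-normal (resp.\ $\Sigma$-semi-constant) for every $\eta\in S$, then so is $P$.
\end{thm}
\begin{proof}
The map $P\to\prod_{\eta\in S}P_\eta$ is an isometry onto a closed subspace which is stable under $K[\theta]$. Every $v\in P$ has an expansion $\sum u_z$ of order $r$ in the product. By Lemma \ref{polynomials}, each $u_z$ lies in $P$. Since $u_{\lambda+j}\in t^jV_\lambda$, Lemma \ref{criterion} shows that $P$ is $\Sigma$-normal. In the semi-constant case, $\theta_i-\lambda_i$ kills $V_\lambda$ because it kills its image in each $P_\eta$.
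\end{proof}

The same conclusion over an open polysegment follows box by box. For semi-constant modules over a one-dimensional disc, \cite{W2} Lemma 5.10 obtains it after shrinking the disc. There is a similar statement for decompositions, in which the limit defining separated partitions is replaced by an upper limit.

\begin{prop}
Assume that $X$ is connected. Let $P$ be a $\nabla$-module over $\ran$ relative to $X$ satisfying the Robba condition, with exponent $A=\cA_1\cup\dots\cup\cA_k$. Suppose that $k\geq2$ and $\limsup D_h/h=\infty$. Then $P$ is a direct sum of modules with exponents $\cA_1,\dots,\cA_k$ if and only if $P_\eta$ is such a direct sum for every $\eta\in S$.
\end{prop}
\begin{proof}
Only sufficiency needs proof. The $s$-th summand of $P_\eta$ is concentrated at $\cA_s$, by Proposition \ref{concentration} over $\HH(\eta)$. The function $\chi_{i,h}-\delta_{is}$ vanishes on $U_{s,h}$. So by \eqref{small}, along a sequence of $h$ with $D_h/h\to\infty$, the operators $\chi_{i,h}(\theta):P_{\eta,J}\to P_{\eta,J'}$ converge to the $i$-th projector. As $P_{J'}$ is closed in $\prod_\eta P_{\eta,J'}$, these projectors map $P_J$ into $P_{J'}$. Hence they preserve $P_{J'}$ and decompose $P$. The summands have the right exponents at the points of $S$, and therefore everywhere by Theorem \ref{constancy}(a).
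\end{proof}

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}
\section{The hypotheses on the base}

We take $n=1$ and any open interval $I$. The first example shows that the alternative in Theorem \ref{constancy} is a real one.

\begin{prop}\label{solenoid}
There are a uniform Banach algebra $R$ with connected spectrum and a free relative $\nabla$-module of rank $2$ satisfying the Robba condition such that, for every $a\in\ZZ_p$, some fiber has exponent $(a,-a)$.
\end{prop}
\begin{proof}
Let $R$ be the algebra of continuous maps $f:\ZZ_p\to K\la s\ra$ with $f(a)|_{s=1}=f(a+1)|_{s=0}$ for all $a$, with the supremum norm. This norm is power multiplicative, so $R$ is uniform. An idempotent of $R$ is a continuous function $\ZZ_p\to\{0,1\}$ invariant under $a\mapsto a+1$, and so it is constant. By the Shilov idempotent theorem (\cite{Ber} Section 7.4), $\Sp(R)$ is connected.

The matrix $\diag(t,t^{-1})$ is a product of elementary matrices over $K[t^{\pm1}]$. Multiplying their off-diagonal entries by $s$ gives $G\in\mathrm{SL}_2(K[s,t^{\pm1}])$ with $G|_{s=0}=1$ and $G|_{s=1}=\diag(t,t^{-1})$. Put
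\[
\theta=G^{-1}\circ\big(t\partial_t+\diag(a,-a)\big)\circ G=t\partial_t+N(a,s).
\]
Then $N(a,1)=\diag(a+1,-a-1)=N(a+1,0)$, so $N$ has entries in $R[t^{\pm1}]$. For $k\geq0$, the operator $\binom\theta k$ is conjugate by $G$ to one which multiplies the coefficients of $t^j$ by $\binom{j\pm a}{k}\in\ZZ_p$. So these operators are uniformly bounded on each $R_J^2$. Their matrices on the standard basis are then bounded on every fiber, which gives the Robba condition. At the point of $\Sp(R)$ given by $a$ and $s=0$, the exponent is $(a,-a)$.
\end{proof}

The next example shows that Theorems \ref{decomposition} and \ref{normal form} need both nil-uniformity and connectedness, even when the exponent is constant and has non-Liouville differences.

\begin{prop}
Let $a\in\ZZ_p\setminus\ZZ$. There is a free relative $\nabla$-module of rank $2$ satisfying the Robba condition, with exponent $(a,0)$ on every fiber, which is not a direct sum of two relative $\nabla$-modules of rank $1$. The base algebra $R$ can be chosen to be either
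\begin{enumerate}
\item an integral domain whose spectrum is a point, or
\item a uniform algebra.
\end{enumerate}
\end{prop}
\begin{proof}
For $h\geq1$, choose $0\leq j_h<p^h$ with $a+j_h\in p^h\ZZ_p$. We construct $R$ and $\varepsilon\in R$ such that $\varepsilon(x)\in\ZZ$ for all $x\in\Sp(R)$ and
\begin{equation}\label{resolvent}
\log_p|(a+j_h+\varepsilon)^{-1}|\geq p^{2h-2}\qquad(h\geq1).
\end{equation}
Note that $a+j+\varepsilon$ is then a unit for every $j\in\ZZ$, since it has no zero on $\Sp(R)$.

In case 1, let $R$ consist of the series $\sum c_k\varepsilon^k$ over $K$ with $|c_k|k^{-k/2}\to0$, normed by the maximum of these numbers (with $0^0=1$). The norm is submultiplicative and $|\varepsilon|_{\mathrm{sp}}=0$, so $\Sp(R)$ is a point. For $0<|z|\leq p^{-h}$, the term $k=p^{2h-2}$ of $(z+\varepsilon)^{-1}=\sum(-\varepsilon)^kz^{-k-1}$ has norm at least $p^k$. This gives \eqref{resolvent}.

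In case 2, choose integers $m_h$ with $\log_p|a+j_h+m_h|\leq-p^{2h}$. They tend to $0$ in $\ZZ_p$. Let $R$ be the algebra of continuous $K$-valued functions on the compact set $\{0,m_1,m_2,\dots\}$, which is its spectrum, and let $\varepsilon$ be the inclusion of this set in $K$. Then \eqref{resolvent} is clear.

Put $f=\sum_{j\geq0}p^{\lceil j^{3/2}\rceil}t^j$, an entire function. Let $P$ have basis $u_1,u_2$ with $\theta u_1=(a+\varepsilon)u_1$ and $\theta u_2=fu_1$. Each fiber is an extension of rank one modules satisfying the Robba condition, with exponents $a$ and $0$. So it satisfies the Robba condition and has exponent $(a,0)$ (\cite{W2} Lemma 1.20).

Suppose that $\Pi$ is a horizontal idempotent of rank $1$, and write $\Pi u_1=\alpha u_1+\gamma u_2$ and $\Pi u_2=gu_1+\beta u_2$. Horizontality gives $t\partial_t\gamma=(a+\varepsilon)\gamma$, so $\gamma=0$. It then gives $\alpha,\beta\in R$ and
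\[
(t\partial_t+a+\varepsilon)g=(\alpha-\beta)f .
\]
The elements $\alpha$ and $\beta$ are idempotents with sum $1$ at every point, so $\alpha-\beta$ is a unit. By \eqref{resolvent}, the coefficients of $g$ satisfy
\[
\log_p(|g_{j_h}|\rho^{j_h})\geq p^{2h-2}-p^{3h/2}-O(p^h)
\]
for each fixed $\rho>0$. The right side tends to infinity, which contradicts the convergence of $g$.
\end{proof}

\begin{thebibliography}{CM22}

\bibitem[Ber]{Ber} V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[CM]{CM} G.~Christol and Z.~Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II, \emph{Ann. of Math.} 146 (1997), 345--410.

\bibitem[CM22]{CM22} G.~Christol and Z.~Mebkhout, A relative theory of $p$-adic differential equations, lecture at \emph{Around $p$-adic cohomologies}, Padova, September 2022.

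\bibitem[Dw]{Dw} B.~Dwork, On exponents of $p$-adic differential modules, \emph{J. Reine Angew. Math.} 484 (1997), 85--126.

\bibitem[DGS]{DGS} B.~Dwork, G.~Gerotto and F.~J. Sullivan, \emph{An introduction to $G$-functions}, Ann. of Math. Stud. 133, Princeton Univ. Press, 1994.

\bibitem[DR]{DR} B.~Dwork and P.~Robba, Effective $p$-adic bounds for solutions of homogeneous linear differential equations, \emph{Trans. Amer. Math. Soc.} 259 (1980), 559--577.

\bibitem[En]{En} R.~Engelking, \emph{General topology}, revised edition, Heldermann, 1989.

\bibitem[Ga]{Ga} F.~Gachet, Structure fuchsienne pour des modules diff\'erentiels sur une polycouronne ultram\'etrique, \emph{Rend. Sem. Mat. Univ. Padova} 102 (1999), 157--218.

\bibitem[Kap]{Kap} I.~Kaplansky, The Weierstrass theorem in fields with valuations, \emph{Proc. Amer. Math. Soc.} 1 (1950), 356--357.

\bibitem[Ke1]{Ke1} K.~S. Kedlaya, \emph{$p$-adic differential equations}, second edition, Cambridge Univ. Press, 2022.

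\bibitem[Ke2]{Ke2} K.~S. Kedlaya, Local and global structure of connections on nonarchimedean curves, \emph{Compos. Math.} 151 (2015), 1096--1156.

\bibitem[Ke3]{Ke3} K.~S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I, \emph{Compos. Math.} 143 (2007), 1164--1212.

\bibitem[Ke4]{Ke4} K.~S. Kedlaya, Monodromy representations of $p$-adic differential equations in families, arXiv:2209.00593, version of May 2025.

\bibitem[KS]{KS} K.~S. Kedlaya and A.~Shiho, Corrigendum: Local and global structure of connections on nonarchimedean curves, \emph{Compos. Math.} 153 (2017), 2658--2665.

\bibitem[Sch]{Sch} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.

\bibitem[Sh]{Sh} A.~Shiho, On logarithmic extension of overconvergent isocrystals, \emph{Math. Ann.} 348 (2010), 467--512.

\bibitem[W1]{W1} P.~Wang, On generalized Fuchs theorem over $p$-adic polyannuli, arXiv:2206.13065.

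\bibitem[W2]{W2} P.~Wang, On generalized Fuchs theorem over relative $p$-adic polyannuli, arXiv:2502.05528.

\end{thebibliography}

\end{document}
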